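# The sharp stability threshold and the lifespan of small solutions for the cosmological Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fajman, Maliborski, Ofner, Oliynyk and Wyatt proved that a homogeneous self-gravitating isothermal fluid on a torus expanding like $t^\alpha$ is stable if $\alpha>2/3$. For $\alpha\le 2/3$ they gave numerical evidence of shock formation, with gravity switched off. We prove that the threshold is sharp for the full system. For a general decelerating scale factor $a$, all small solutions are global if and only if $\int^\infty a^{-3/2}dt<\infty$. If the integral diverges, every plane-symmetric solution of any size blows up, unless its density and longitudinal velocity are spatially constant. We find the exact lifespan asymptotics of small plane waves for $1/2<\alpha\le2/3$. For $\alpha<1/2$ we show that gravity changes the lifespan exponent, and we determine the new exponent for $1/3\le\alpha\le1/2$.

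## 1. Introduction

On a cubic torus $\mathbb T^3$, for $t\ge1$, consider

$$
\begin{aligned}
&\partial_tL+a^{-1}(v\cdot\nabla L+\operatorname{div}v)=0,\\
&\partial_tv+a^{-1}(v\cdot\nabla v+K\nabla L)+\frac{\dot a}{a}v=a^{-1}\nabla\phi,\\
&\Delta\phi=-Ga^{-1}(e^L-1),\qquad \langle e^L\rangle=1 .
\end{aligned}\tag{1}
$$

Here $\langle\cdot\rangle$ is the spatial mean and $K>0$. This is the system of [1] for a fluid with density $\bar\rho a^{-3}e^L$ and sound speed $\sqrt K$. The conserved constant $\bar\rho$ has been absorbed into $G$. We allow any $G\in\mathbb R$, and gravity corresponds to $G>0$. We write $U=(L,v)$. The maximal existence time in $H^s$, $s>5/2$, is denoted by $T$.

Throughout, $a\in C^2([1,\infty))$ satisfies

$$
a(1)=1,\quad \dot a\ge0,\quad a\to\infty,\quad \ddot a\le0\text{ for large }t,\quad \int_1^\infty\frac{\dot a^2}{a}\,dt<\infty. \tag{A}
$$

This includes $a=t^\alpha$ for all $0<\alpha<1$. Put

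$$I(t)=\int_1^t a(t')^{-3/2}\,dt'.$$

### Previous results

The main theorem of [1] gives small-data global existence for $a=t^\alpha$ with $\alpha>2/3$ and integer $s\ge3$. Its proof gives the decay rate $t^{-\alpha/2+\eta}$ with a small loss $\eta>0$. For $\alpha\le2/3$, [1] gives numerical evidence of blow-up in plane symmetry with $G=0$. Below the threshold, it fits the law $T\sim\varepsilon^{-2/(2-3\alpha)}$ for data of size $\varepsilon$. The effect of the force on shock formation is left open there.

Ofner and Oliynyk [2] proved blow-up at and below the corresponding threshold for the plane-symmetric *relativistic* Euler equations on a fixed power-law background, without self-gravity. They construct particular sequences of small data and bound their lifespans above and below, with different constants. At the critical rate these data are small only in $H^2$.

For $G=0$, system (1) is an Euler system with time-dependent damping. For such systems on the line, with polytropic pressure, Pan [3] and Sugiyama [4] identified the threshold. The order of the lifespan for suitable compressive data is found in [4]. The stability theorem [5] at $\alpha=2/3$ concerns the Einstein–Euler system with a different, polytropic, equation of state.

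I know of no earlier proof of blow-up from small data for (1) with $G\ne0$.

### New results

**Theorem 1 (existence and decay).** Let $s>5/2$. There are $c,C>0$, locally uniform in $G$, with the following property. If $\|U(1)\|_{H^s}\le\varepsilon\le c$, then the solution exists and satisfies

$$\|U(t)\|_{H^s}\le C\varepsilon\,a(t)^{-1/2}$$

as long as $\varepsilon I(t)\le c$. In particular, small solutions are global if $I(\infty)<\infty$. In that case the rate $a^{-1/2}$ is attained by every small irrotational solution that is not spatially constant.

**Theorem 2 (the converse, without smallness).** Suppose $I(\infty)=\infty$.

**(a)** Let the data depend only on $x_1$. Then $T=\infty$ if and only if $L$ and $v_1$ are initially constant. In all other cases a shock forms: on $[1,T)$ the solution $U$ is bounded, while $\partial_1v_1$ is bounded above and unbounded below.

**(b)** Let the data be irrotational and not constant, with no symmetry assumed. Then

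$$\sup_{1\le t<T}a(t)^{1/2}\|\nabla U(t)\|_{L^\infty}=\infty .$$

Thus **the homogeneous solution is stable if and only if $I(\infty)<\infty$**. For $a=t^\alpha$ this means $\alpha>2/3$. For $a=t^{2/3}(1+\log t)^\gamma$ with $\gamma\ge0$, it means $\gamma>2/3$.

Now fix smooth periodic functions $f,h$ of $x_1$, of mean zero and not both zero. Let $T_\varepsilon$ be the lifespan for the data

$$L(1)=\varepsilon f-\log\langle e^{\varepsilon f}\rangle,\qquad v(1)=(\varepsilon h,0,0).\tag{2}$$

Let $U^{\rm lin}$ solve the linearisation of (1) at $U=0$, with data $(f,(h,0,0))$.

**Theorem 3 (lifespan).**

**(a)** Suppose $I(\infty)=\infty$, and that either $\int_1^\infty a^{-2}dt<\infty$ or $G=0$. Then

$$\Lambda=\lim_{t\to\infty}a^{1/2}\max_x\big(\sqrt K\,|\partial_1L^{\rm lin}|-\partial_1v_1^{\rm lin}\big)$$

exists in $(0,\infty)$, and $\varepsilon I(T_\varepsilon)\to2/\Lambda$ as $\varepsilon\downarrow0$.

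**(b)** Let $G\neq0$ and $a=t^\alpha$ with $0<\alpha\le1/2$. For small $\varepsilon$ we have $T_\varepsilon\le C\varepsilon^{-2/\alpha}$. Moreover, $T_\varepsilon\ge c\,\varepsilon^{-2/\alpha}$ if $\alpha\ge1/3$, and $T_\varepsilon\ge c\,\varepsilon^{-2/(2-5\alpha)}$ if $\alpha<1/3$.

For $a=t^\alpha$, $G\ne0$ and small $\varepsilon$, this gives the following table.

| Expansion rate | Lifespan |
|---|---|
| $2/3<\alpha<1$ | $T_\varepsilon=\infty$ |
| $\alpha=2/3$ | $\log T_\varepsilon\sim 2/(\Lambda\varepsilon)$ |
| $1/2<\alpha<2/3$ | $T_\varepsilon\sim\big((2-3\alpha)/(\Lambda\varepsilon)\big)^{2/(2-3\alpha)}$ |
| $1/3\le\alpha\le1/2$ | $T_\varepsilon\asymp\varepsilon^{-2/\alpha}$ |
| $0<\alpha<1/3$ | $\varepsilon^{-2/(2-5\alpha)}\lesssim T_\varepsilon\lesssim\varepsilon^{-2/\alpha}$ |

So the power law fitted in [1] holds for all $\alpha<2/3$ when $G=0$. When $G\ne0$, it holds for $1/2\le\alpha<2/3$ and **fails for every $\alpha<1/2$**, where a force of either sign delays the shock.

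Two questions remain open: the exact exponent for $\alpha<1/3$, and whether $T<\infty$ always holds in Theorem 2(b).

### Method

For $\alpha<1/2$ the force cannot be treated as a small error in the usual Riccati blow-up argument. We instead compare two decay rates. Smooth solutions dissipate no energy in shocks, so they cannot decay faster than $a^{-1/2}$ (Lemma 4). A one-sided estimate of Oleinik type forces faster decay when $I(\infty)=\infty$ (Lemma 7). A total variation estimate removes the smallness assumption (Lemma 6).

The corrected energies refine those of [1]. The Riccati variable is that of Lax [6], with a damping correction as in [2, 4]. The functional in §7.3 is modelled on a conserved quantity of the reduced Ostrovsky equation; see Grimshaw and Pelinovsky [7].

## 2. Normalisation

Let $d$ be the side of the torus. Replace $x$ by $x/d$ and $v$ by $v/\sqrt K$, and use the time $\tau=\frac{\sqrt K}{d}\int_1^ta^{-1}dt'$. A prime on a function denotes its $\tau$-derivative. On the unit torus, with $\rho=e^L$, the system becomes

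$$
L'+v\cdot\nabla L+\operatorname{div}v=0,\qquad v'+v\cdot\nabla v+\nabla L+Hv=gE,\qquad E=\nabla Q(\rho-1).\tag{3}
$$

Here $Q=(-\Delta)^{-1}$ on functions of mean zero, $Q1=0$, and

$$H=\frac{a'}a=\frac{d\,\dot a}{\sqrt K},\qquad g=\frac{Gd^2}{Ka},\qquad g'=-Hg .$$

By (A), $\tau$ ranges over $[0,\infty)$. The function $H\ge0$ is eventually nonincreasing and square integrable in $\tau$, so it tends to $0$. Consequently

$$k:=H^2+|H'|+H|g|\in L^1(0,\infty),\qquad \int_0^\infty Ha^{-1/2}d\tau=2.\tag{4}$$

Set $\Gamma(\sigma,\tau)=\int_\sigma^\tau a^{-1/2}$, so that $\Gamma(0,\tau)=\frac{\sqrt K}{d}I(t)$. The product $\Lambda I$ in Theorem 3 is unchanged by the rescaling.

We write $\tau_*$ for the lifespan in the new time. We fix $\tau_0$ so large that $H$ and $|g|$ are below a small absolute constant for $\tau\ge\tau_0$. The orthogonal projection onto gradients is $\Pi=-\nabla Q\operatorname{div}$.

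**Local theory.** We use the standard theory of symmetric hyperbolic systems [8, Ch. 16]. As in [1], it applies because $L\mapsto E$ is a lower-order term: it is smooth from $H^s$ to $H^{s+1}$ and obeys Moser estimates.

For $s>5/2$ there is a unique maximal solution in $C([0,\tau_*);H^s)\cap C^1([0,\tau_*);H^{s-1})$. If $\tau_*<\infty$, then $\|U\|_{W^{1,\infty}}$ is unbounded. Higher regularity, plane symmetry and irrotationality all persist. The $H^s$ energy estimates below are justified by the usual mollification.

**Momentum.** The force has no net effect, since $\int\rho E=\int(1-\operatorname{div}E)E=0$ for a gradient field $E$. Hence $\langle\rho v\rangle=m_0/a$ for a constant vector $m_0$. The change of variables $x\mapsto x-m_0\int_0^\tau a^{-1}$, $v\mapsto v-m_0/a$ preserves (3). From §4 onwards we therefore assume

$$\langle\rho\rangle=1,\qquad\langle\rho v\rangle=0.\tag{5}$$

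In particular, at each time every component of $U$ vanishes somewhere.

## 3. Existence and decay

Let $A=\|U\|_{H^s}$ and $\ell=L-\langle L\rangle$, and assume that $A$ is small. Then $\langle L\rangle=-\langle e^L-1-L\rangle=O(A^2)$. With all norms and inner products taken in $H^s$, define

$$\mathcal N=\|v\|^2+\|\ell\|^2-g(\ell,Q\ell)+H(v,\nabla Q\ell).$$

For $\tau\ge\tau_0$ we have $\mathcal N\asymp A^2$.

The linear part of (3) is $\ell'=-\operatorname{div}v$, $v'=-\nabla\ell-Hv+g\nabla Q\ell$. The remaining terms are $v\cdot\nabla U$, the mean of $v\cdot\nabla L$, and $g\nabla Q(e^L-1-L)$. They contribute $O(A^3)$ to each identity below. In the first identity this follows from the Kato–Ponce bound $|(v\cdot\nabla u,u)|\le C\|v\|\|u\|^2$ [9]. In the other two it follows from the smoothing by $Q$. Thus

$$
\begin{aligned}
(\|v\|^2+\|\ell\|^2)'&=-2H\|v\|^2+2g(v,\nabla Q\ell)+O(A^3),\\
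(-g(\ell,Q\ell))'&=Hg(\ell,Q\ell)-2g(v,\nabla Q\ell)+O(A^3),\\
(v,\nabla Q\ell)'&=\|\Pi v\|^2-\|\ell\|^2-H(v,\nabla Q\ell)+g(\ell,Q\ell)+O(A^3).
\end{aligned}
$$

The terms $\pm2g(v,\nabla Q\ell)$ cancel. This matters because $g$ need not be integrable. Since $\|\Pi v\|\le\|v\|$, we obtain

$$\mathcal N'\le-H\mathcal N+C(k+A)\mathcal N\qquad(\tau\ge\tau_0).$$

On $[0,\tau_0]$ the first identity alone gives $A\le C\varepsilon$. By (4) and Gronwall's inequality,

$$A(\tau)\le C_0\varepsilon\,a^{-1/2}\exp\Big(C\int_0^\tau A\Big).$$

If $\varepsilon$ and $\varepsilon\Gamma(0,\tau)$ are small, the bootstrap assumption $A\le4C_0\varepsilon a^{-1/2}$ improves to $A\le2C_0\varepsilon a^{-1/2}$.

This proves Theorem 1 apart from its last sentence. That sentence follows from Lemma 4 below, because the velocity $m_0/a$ removed in (5) is $o(a^{-1/2})$. ∎

## 4. Smooth solutions cannot decay faster than $a^{-1/2}$

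**Lemma 4.** Let $U$ be an irrotational solution satisfying (5), and let $\tau_0\le\tau_1<\tau_*$. Suppose that $\|L\|_\infty\le b$ on $[0,\tau_1]$. Suppose also that $\|L\|_\infty\le1$ and $\|U\|_\infty\le b\,a^{-1/2}$ on $[\tau_1,\tau_*)$. Then, with $c(b,\tau_1)>0$,

$$a^{1/2}\|U(\tau)\|_2\ge c(b,\tau_1)\|U(0)\|_2\qquad(\tau_1\le\tau<\tau_*).$$

*Proof.* Let $e=\frac12\rho|v|^2+\rho L-\rho+1$. This is comparable to $|U|^2$ when $L$ is bounded. From (3),

$$\Big(\int e\Big)'=-H\int\rho|v|^2+g\int\rho v\cdot E,\qquad E'=\Pi(\rho v).$$

Gronwall's inequality on $[0,\tau_1]$ gives $\|U(\tau_1)\|_2\ge c\|U(0)\|_2$.

For $\tau\ge\tau_1$ put $X=\int\rho v\cdot E$. The momentum equation and $\operatorname{div}E=1-\rho$ give

$$X'=\int\rho\,v\otimes v:\nabla E-\int(\rho-1)^2-HX+g\int\rho|E|^2+\|\Pi(\rho v)\|_2^2 .$$

Since $v$ is irrotational, $v-\Pi v=\langle v\rangle=-\langle(\rho-1)v\rangle$. Therefore $\|\Pi(\rho v)-v\|_2\le C\|L\|_\infty\|v\|_2$. Also $\|\nabla E\|_2=\|\rho-1\|_2$ and $\rho L-\rho+1=\frac12(\rho-1)^2+O(|L|^3)$. It follows that

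$$X'=2\int\rho|v|^2-2\int e+O\big((\|U\|_\infty+H+|g|)\|U\|_2^2\big).$$

The functional $\mathcal F=\int e-\frac g2\int|E|^2+\frac H2X$ is comparable to $\|U\|_2^2$. By the identities above,

$$|\mathcal F'+H\mathcal F|\le C(k+H\|U\|_\infty)\mathcal F .$$

The coefficient on the right is integrable by (4). So $a\mathcal F$ stays comparable to its value at $\tau_1$. ∎

## 5. Plane-symmetric solutions

Let $U$ depend only on $\tau$ and $x=x_1\in\mathbb R/\mathbb Z$. The components $v_2,v_3$ solve the linear equation $u'+v_1u_x+Hu=0$ and do not affect $(L,v_1)$. They stay bounded, and they stay regular as long as $(L,v_1)$ does. We may therefore set them to zero and write $v=v_1$. The flow is then irrotational, and $E_x=1-\rho$.

Define

$$D_\pm=\partial_\tau+(v\pm1)\partial_x,\quad p_\pm=v_x\pm L_x,\quad w=\sqrt\rho,\quad V=\int(|p_+|+|p_-|)\,dx .$$

The functions $p_\pm$ are $C^1$, because $s>5/2$ and there is only one space variable. By (5) and the Cauchy–Schwarz inequality,

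$$\|L\|_\infty+\|v\|_\infty\le\tfrac12V,\qquad\int w\,dx\le1.\tag{6}$$

System (3) reads $D_\pm(v\pm L)=-Hv+gE$, and it implies $D_\pm L=-p_\mp$. Hence

$$D_\pm p_\pm+v_xp_\pm=S:=-Hv_x+g(1-\rho),\qquad D_\pm w+v_xw=\tfrac12wp_\pm .\tag{7}$$

Let $P_\pm=w^{-1}(p_\pm+H)-H$, so that $p_\pm=wP_\pm+H(w-1)$. Using $v_x=\frac12(p_++p_-)$ and $D_\pm w^{-1}=\frac12w^{-1}p_\mp$, we find

$$D_\pm(P_\pm+H)=w^{-1}\big[-\tfrac12p_\pm(p_\pm+H)+g(1-w^2)+H'\big].$$

In terms of $P_\pm$, this is

$$D_\pm P_\pm=-\frac w2P_\pm^2-\frac H2P_\pm+(1-w)\Big[HP_\pm+\frac{H^2}2+\frac{H'+g(1+w)}{w}\Big].\tag{8}$$

Fix one of the two families of characteristics, and label them by their position $\xi$ at some starting time. The Jacobian $J=\partial x/\partial\xi>0$ satisfies $J'=v_xJ$. By (7), the quantities $Y=wJ$ and $Z=p_\pm J$ satisfy

$$Y'=\tfrac12wZ,\qquad Z'=SJ\tag{9}$$

at fixed $\xi$.

### 5.1. Global solutions become small

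**Lemma 5.** We have $V(\tau)\le V(0)+4\int_0^\tau|g|$. If $\tau_*=\infty$, then $\|S(\tau)\|_1\to0$.

*Proof.* By (9), $V'=\int(\operatorname{sgn}p_++\operatorname{sgn}p_-)S\,dx$ almost everywhere. The term $-\frac H2(p_++p_-)$ in $S$ makes a nonpositive contribution, and $\|1-\rho\|_1\le2$. This proves the first claim.

For large $\sigma$, the function $H$ is nonincreasing on $[\sigma,\infty)$. Hence

$$H(\tau)\int_\sigma^\tau|g|\le\int_\sigma^\tau H|g|\le|g(\sigma)| .$$

Letting $\tau\to\infty$ and then $\sigma\to\infty$ shows that $HV\to0$. Finally, $\|S\|_1\le\frac12HV+2|g|$. ∎

**Lemma 6.** Suppose the solution exists on a closed time interval $\mathcal I$ of length $N\ge4$, and that $R:=\int_{\mathcal I}\|S\|_1\,d\tau\le\frac12$. Then

$$V\le 20/N+8R\quad\text{on }\mathcal I .$$

Consequently $V(\tau)\to0$ for every global solution.

*Proof.* Put $\Sigma=\int_{\mathcal I}\int w(|p_+|+|p_-|)\,dx\,d\tau$. At each time $w=1$ somewhere, and $w_x=\frac14w(p_+-p_-)$. Therefore $\int_{\mathcal I}\|w-1\|_\infty d\tau\le\Sigma/8$. So along every characteristic, the integral $\Theta(\xi)=\int_{\mathcal I}w\,d\tau$ satisfies

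$$|\Theta-N|\le\Sigma/8.\tag{10}$$

Let $r(\xi)=\int_{\mathcal I}|S|J\,d\tau$, so that $\int r\,d\xi=R$. We use (9) in two cases.

- If $Z(\cdot,\xi)$ has no zero in $\mathcal I$, then $\int_{\mathcal I}w|Z|\,d\tau=2\left|\int_{\mathcal I}Y'd\tau\right|$. This is at most twice the sum of the two endpoint values of $Y$.
- If it has a zero, then $|Z|\le r$ on $\mathcal I$, and so $\int_{\mathcal I}w|Z|\,d\tau\le r\Theta$.

Integrate in $\xi$, use $\int Y\,d\xi=\int w\,dx\le1$, and add the two families. This gives

$$\Sigma\le8+2R(N+\Sigma/8).$$

Since $R\le\frac12$ and $N\ge4$, we get $\Sigma\le10+3RN\le4N$. Then (10) gives $\Theta\ge N/2$. At every time in $\mathcal I$ we therefore have

$$|Z|\le\min_{\mathcal I}|Z|+r\le\frac2N\int_{\mathcal I}w|Z|\,d\tau+r .$$

Integrating in $\xi$ and adding the two families yields $V\le2\Sigma/N+2R\le20/N+8R$.

For a global solution, Lemma 5 now gives $\limsup V\le20/N$ for every $N\ge4$. ∎

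### 5.2. A one-sided decay estimate

Let $M(\tau)=\max_{x,\pm}P_\pm(\tau,x)$.

**Lemma 7.** Let $\tau_1\ge\tau_0$, and suppose $\|L\|_\infty\le1$ on $[\tau_1,\tau_2)$. Then for $\tau_1\le\sigma<\tau<\tau_2$,

$$a(\tau)^{1/2}\|U(\tau)\|_\infty\le C\Big(a(\sigma)^{-1/2}+\min\big\{a(\sigma)^{1/2}M(\sigma),\ \Gamma(\sigma,\tau)^{-1}\big\}\Big).\tag{11}$$

If $g\in L^1(0,\infty)$, then also

$$a(\tau)^{1/2}\|U(\tau)\|_\infty\le Ca(\tau_1)^{1/2}M(\tau_1).\tag{12}$$

The constants do not depend on $\tau_1$, $\tau_2$ or the solution.

*Proof.* We have $\int p_\pm\,dx=0$ and $|w-1|\le|L|\le V/2$. Writing $(\cdot)^+$ for the positive part,

$$V=2\sum_\pm\int\big(wP_\pm+H(w-1)\big)^+dx\le4M^++2HV .$$

Hence $V\le8M^+$. If $M\le0$, this forces $U=0$ and $M=0$. So in all cases $M\ge0$, and $\|U\|_\infty\le4M$ by (6).

The function $M$ is locally Lipschitz. At almost every time, $M'$ equals $D_\pm P_\pm$ at a point where the maximum is attained. In (8) we use $w\ge e^{-1/2}>\frac35$, $|1-w|\le4M$ and $H\le\frac1{80}$. This gives

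$$M'\le-\tfrac14M^2-\tfrac12HM+C(k+|g|)M,$$

which implies (12).

Next let $m=a^{1/2}M\exp(-C\int_{\tau_1}^\tau k)$. Then $m\le a^{1/2}M\le Cm$. Since $|g|\le C/a$,

$$m'\le-\tfrac14a^{-1/2}m\,(m-C_1a^{-1/2}).$$

For $\tau\ge\sigma$, the function $n=(m-C_1a(\sigma)^{-1/2})^+$ therefore satisfies $n'\le-\frac14a^{-1/2}n^2$ almost everywhere. Hence $n(\tau)\le\min\{n(\sigma),4/\Gamma(\sigma,\tau)\}$, which gives (11). ∎

### 5.3. Proof of Theorem 2(a)

If $L$ and $v$ are initially constant, they vanish after the normalisation (5), and the solution is global.

Otherwise $U(0)\ne0$. Suppose that $\tau_*=\infty$. By Lemma 6 and (6), there is $\tau_1\ge\tau_0$ such that $\|L\|_\infty\le1$ for $\tau\ge\tau_1$. By (11), $a^{1/2}\|U\|_\infty$ is bounded. Lemma 4 and (11) then give

$$0<c\le a(\tau)^{1/2}\|U(\tau)\|_2\le C\big(a(\sigma)^{-1/2}+\Gamma(\sigma,\tau)^{-1}\big)\qquad(\tau_1\le\sigma<\tau).$$

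Let $\tau\to\infty$ and then $\sigma\to\infty$. Since $\Gamma(\sigma,\infty)=\infty$, the right side tends to zero. This is a contradiction, so $\tau_*<\infty$.

By Lemma 5 and (6), $U$ is bounded on $[0,\tau_*)$. Equation (8) then gives $D_\pm P_\pm\le C(1+|P_\pm|)$, so $P_\pm$ and $p_\pm$ are bounded above. By the continuation criterion, one of $p_\pm$ is unbounded below. Thus $v_x=\frac12(p_++p_-)$ is bounded above and unbounded below. ∎

## 6. Proof of Theorem 2(b)

The proof uses a familiar fact from weakly nonlinear acoustics: resonant sound waves on a torus decouple into one Burgers equation for each rational direction (see, for example, [10]). We derive the version we need.

Suppose that $\|\nabla U\|_\infty\le Ca^{-1/2}$ on $[0,\tau_*)$. By (5), $\|U\|_{W^{1,\infty}}\le Ca^{-1/2}$ and $\langle U\rangle=O(a^{-1})$. In particular $\tau_*=\infty$.

For $\xi\in2\pi\mathbb Z^3\setminus\{0\}$ put

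$$b_\xi=a^{1/2}e^{i|\xi|\tau}\Big(\hat L(\xi)+\frac{\xi}{|\xi|}\cdot\hat v(\xi)\Big).$$

Irrotationality means that $\hat v(\xi)$ is parallel to $\xi$. Hence

$$a^{1/2}(U-\langle U\rangle)=\operatorname{Re}\sum_\xi b_\xi\,e^{i(\xi\cdot x-|\xi|\tau)}\Big(1,\frac\xi{|\xi|}\Big).\tag{13}$$

Our assumption and Lemma 4 give, for large $\tau$,

$$\sum|\xi|^2|b_\xi|^2\le C,\qquad\sum|b_\xi|^2\ge c>0.\tag{14}$$

By (3),

$$b_\xi'=\tfrac12He^{2i|\xi|\tau}\,\overline{b_{-\xi}}+a^{-1/2}\mathcal Q_\xi(\tau,b)+O(a^{-1}).\tag{15}$$

The last term contains the force and the transport by $\langle v\rangle$. The quadratic term $\mathcal Q_\xi$ comes from substituting (13) into $-v\cdot\nabla U$.

To describe $\mathcal Q_\xi$, write $b^+_\eta=b_\eta$ and $b^-_\eta=\overline{b_{-\eta}}$. Then $\mathcal Q_\xi$ is a sum, over $\eta+\zeta=\xi$ and signs $\iota_1,\iota_2$, of the terms

$$b_\eta^{\iota_1}b_\zeta^{\iota_2}\,e^{i(|\xi|-\iota_1|\eta|-\iota_2|\zeta|)\tau},$$

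with constant coefficients of size $O(|\zeta|)$. By (14) and the Cauchy–Schwarz inequality, the sum is bounded, and the terms with $|\eta|>R$ contribute $O(1/R)$. In particular $|b_\xi'|\le C(H+a^{-1/2})$.

Let $\mathcal Q^{\rm res}_\xi(b)$ be the sum of the terms whose phase vanishes. By the equality case of the triangle inequality, these are exactly the terms in which $\iota_1\eta$ and $\iota_2\zeta$ are positive multiples of $\xi$.

Take $\sigma_n\to\infty$. Use the slow time $r=\Gamma(\sigma_n,\tau)$, which ranges over $[0,\infty)$, and put $b^n(r)=b(\tau)$. Integrate (15) over $[\sigma_n,\tau]$.

- After one integration by parts, the first term contributes at most $C(1+r)\sup_{[\sigma_n,\infty)}H+C\int_{\sigma_n}^\infty k$.
- After one integration by parts, each fixed nonresonant term contributes at most $C(1+r)a(\sigma_n)^{-1/2}$.
- The last term contributes at most $Cr\,a(\sigma_n)^{-1/2}$.

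Together with the uniform bound on the tail $|\eta|>R$, this shows that

$$b^n_\xi(r)=b_\xi^n(0)+\int_0^r\mathcal Q_\xi^{\rm res}(b^n)\,dr'+o(1)\qquad(n\to\infty),$$

locally uniformly in $r$. By the Arzelà–Ascoli theorem, a diagonal argument and (14), a subsequence converges in $\ell^2$, locally uniformly in $r$. Its limit $\beta$ solves $\partial_r\beta=\mathcal Q^{\rm res}(\beta)$ for all $r\ge0$, and $\beta(0)\ne0$.

For a primitive vector $\nu\in\mathbb Z^3$ set

$$u(r,\theta)=2\operatorname{Re}\sum_{j\ge1}\beta_{2\pi j\nu}(r)\,e^{2\pi ij\theta}.$$

Only modes on this ray interact in its resonant equation. In (13) they form the wave $\frac u2(1,\nu/|\nu|)$, evaluated at $\theta=\nu\cdot x-|\nu|\tau$. The resonant equation is therefore

$$u_r+\tfrac12|\nu|\,uu_\theta=0 .$$

The same series with $b$ in place of $\beta$ is, up to a translation and an additive constant, the average of $a^{1/2}(L+v\cdot\nu/|\nu|)$ over the tori $\nu\cdot x=\text{const}$. So $u$ is uniformly Lipschitz in $\theta$. By the equation it is also Lipschitz in $r$.

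A periodic Lipschitz solution of Burgers' equation on $r\ge0$ is constant, since otherwise its straight characteristics would cross. As $u$ has mean zero, $u=0$. This holds for every $\nu$, contradicting $\beta(0)\neq0$. ∎

## 7. Proof of Theorem 3

Consider the data (2). The normalisation (5) changes the velocity by $O(\varepsilon^2)$. By Theorem 1, $\tau_*\to\infty$ as $\varepsilon\to0$, and $U=O(\varepsilon)$ in every $H^s$ on compact time intervals. On such intervals, $U/\varepsilon-U^{\rm lin}$ solves the linearised system with data and source of size $O(\varepsilon)$. Hence $U/\varepsilon\to U^{\rm lin}$ there, in every $H^s$.

Fix $\tau_1\ge\tau_0$, large and independent of $\varepsilon$. As long as $\|L\|_\infty\le1$, estimate (11) gives

$$\|U(\tau)\|_\infty\le C/a(\tau_1)+CM(\tau_1)\le\tfrac12\qquad(\tau\ge\tau_1)$$

for small $\varepsilon$. By continuity, Lemma 7 applies on all of $[\tau_1,\tau_*)$, and $a^{1/2}\|U\|_\infty$ is bounded there uniformly in $\varepsilon$. Lemma 4 then gives

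$$c\,\varepsilon\le a(\tau)^{1/2}\|U(\tau)\|_2\le C\big(a(\sigma)^{-1/2}+\Gamma(\sigma,\tau)^{-1}\big),\qquad\tau_1\le\sigma<\tau<\tau_*.\tag{16}$$

### 7.1. The upper bound in (b)

Let $t<T_\varepsilon$ be large, and let $\sigma$ and $\tau$ correspond to the times $t/2$ and $t$. Since $\alpha\le1/2$, (16) gives

$$\varepsilon\le C(t^{-\alpha/2}+t^{3\alpha/2-1})\le 2Ct^{-\alpha/2}.$$

Hence $T_\varepsilon\le C\varepsilon^{-2/\alpha}$.

### 7.2. Proof of (a)

The hypothesis says that $g\in L^1(0,\infty)$. By (12), $\|U\|_\infty\le C\varepsilon a^{-1/2}$ on $[\tau_1,\tau_*)$. By (8), the functions $W_\pm=-a^{1/2}P_\pm/\varepsilon$ satisfy

$$D_\pm W_\pm=\tfrac\varepsilon2wa^{-1/2}W_\pm^2+(1-w)HW_\pm+O(k+|g|),\tag{17}$$

uniformly in $\varepsilon$. Put $\eta(\sigma)=C\int_\sigma^\infty(k+|g|)$ with $C$ large. This tends to $0$ as $\sigma\to\infty$.

**The constant $\Lambda$.** As $\varepsilon\to0$, on compact time intervals,

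$$W_\pm\to W_\pm^{\rm lin}=-a^{1/2}\big(p^{\rm lin}_\pm-\tfrac12HL^{\rm lin}\big).$$

In the limit, (17) becomes $(\partial_\tau\pm\partial_x)W^{\rm lin}_\pm=O(k+|g|)$. So $\lambda(\sigma)=\max_{x,\pm}W^{\rm lin}_\pm(\sigma,x)$ has a finite limit as $\sigma\to\infty$.

We have $a^{1/2}H|L^{\rm lin}|\le CH\to0$ and $\max_\pm(-p_\pm)=|L_x|-v_x$. The limit is therefore $\Lambda$, in the normalised variables. It is positive because (16) and the vanishing of the means give

$$c\le a^{1/2}\|U^{\rm lin}\|_2\le2a^{1/2}\max_{x,\pm}(-p_\pm^{\rm lin}).$$

**Comparison of Riccati equations.** Fix $\sigma\ge\tau_1$ with $\lambda(\sigma)>\eta:=\eta(\sigma)$. Let $\lambda_\varepsilon=\max_{x,\pm}W_\pm(\sigma,x)$, which tends to $\lambda(\sigma)$ as $\varepsilon\to0$.

Along a characteristic put $y=W_\pm\exp(-\int_\sigma^\tau(1-w)H)$. By (4), the exponential factor is $1+O(\varepsilon)$. So

$$y'=\chi y^2+F',\qquad\chi=\tfrac\varepsilon2a^{-1/2}(1+O(\varepsilon)),\qquad F(\sigma)=0,\quad|F|\le\eta,$$

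uniformly over all characteristics. The function $z=y-F$ solves $z'=\chi(z+F)^2$.

On a characteristic with $z(\sigma)=\lambda_\varepsilon$ we have $(z-\eta)'\ge\chi(z-\eta)^2$. Since $z$ is finite before $\tau_*$, this gives $\int_\sigma^{\tau_*}\chi\le1/(\lambda_\varepsilon-\eta)$.

On every characteristic, $(z+\eta)'\le\chi(z+\eta)^2$ wherever $z\ge0$. Hence

$$z+\eta\le\Big[(\lambda_\varepsilon+\eta)^{-1}-\int_\sigma^\tau\chi\Big]^{-1}$$

while the bracket is positive. By §5.3, $\max W_\pm$ is unbounded on $[\sigma,\tau_*)$, so the bracket cannot stay uniformly positive. Combining the two bounds,

$$\frac{1-O(\varepsilon)}{\lambda_\varepsilon+\eta}\le\frac\varepsilon2\,\Gamma(\sigma,\tau_*)\le\frac{1+O(\varepsilon)}{\lambda_\varepsilon-\eta}.$$

Letting $\varepsilon\to0$ and then $\sigma\to\infty$ gives $\varepsilon\Gamma(0,\tau_*)\to2/\Lambda$. This proves (a).

### 7.3. The lower bounds in (b)

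**Proposition 8.** Let $G\ne0$. There is $c>0$ such that, for small $\varepsilon$, the solution with data (2) exists as long as

$$\varepsilon\Big(a(t)^{1/2}+\int_1^ta^{-5/2}dt'\Big)\le c.\tag{18}$$

For $a=t^\alpha$, the bracket is $O(t^{\alpha/2})$ if $\alpha\ge1/3$, and $O(t^{1-5\alpha/2})$ if $\alpha<1/3$. So the proposition completes the proof of Theorem 3.

*Proof.* Set

$$A=\|U\|_{H^3},\qquad B=A/|g|,\qquad\mu=k+|g|A .$$

We work on an interval starting at $\tau_1$ on which $B\le\delta$. Here $\delta$ is small and $\tau_1$ is large, both independent of $\varepsilon$. Then $A^2\le\mu$ and $HA\le\mu$.

The symbol $O_j(m)$ denotes a function whose $H^j(\mathbb R/\mathbb Z)$ norm is at most $Cm$. Recall that $H^1$ and $H^2$ are algebras.

**Step 1: a transport equation for second derivatives.** Write $p=p_+$, $q=p_-$, $P=P_+$, $D=D_+$ and $\tilde\partial=w^{-1}\partial_x$. From $DL=-q$ and (7), every smooth function $u$ satisfies

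$$D\tilde\partial u=\tilde\partial Du-\tfrac12p\,\tilde\partial u,\qquad\Big(\int uw\,dx\Big)'=\int\big(Du+\tfrac12pu\big)w\,dx.\tag{19}$$

We have $P=p+O_2(A^2+HA)$ and $(1-w^2)/w=-L+O_2(A^2)$. So (8) becomes

$$DP=-\tfrac12P^2-\tfrac12HP-gL+O_2(\mu A).$$

Apply $\tilde\partial$, and use (19) and $L_x=\frac12(p-q)$:

$$D\tilde\partial P=-\tfrac12(3p+H)\,\tilde\partial P-\tfrac12g(p-q)+O_1(\mu A).$$

On the other hand, $D(\frac12gL)=-\frac12gq+O_1(\mu A)$. Adding the two equations cancels the term $gq$. Define

$$y=\frac3g\Big(\tilde\partial P+\frac g2L\Big).$$

Using $(3p+H)gL=O_1(\mu A)$ and $(1/g)'=H/g$, we obtain

$$Dy=-\tfrac32p(1+y)+\tfrac12Hy+O_1(\mu B).\tag{20}$$

The definition of $y$ also gives

$$y=\frac3gp_x+O_1\big((H+|g|)B\big),\qquad\tilde\partial p=\frac g3y-\frac g2L+O_1(\mu B).\tag{21}$$

For the second relation we used $A^2+HA=(|g|A+H|g|)B\le\mu B$. In particular, $\|y\|_\infty\le C\|y\|_{H^1}\le CB\le\frac12$.

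**Step 2: a weighted energy.** Let $\omega=\tilde\partial y$ and

$$\mathcal G_+=\int\omega^2(1+y)^{-7/3}\,w\,dx .$$

By (19) and (20),

$$D\omega=-2p\,\omega-\tfrac32(1+y)\,\tilde\partial p+\tfrac12H\omega+O_0(\mu B).$$

Differentiate $\mathcal G_+$ using (19). The term $p\,\omega^2(1+y)^{-7/3}w$ appears with coefficient $-4+\frac72+\frac12=0$. This cancellation is the reason for the exponent $7/3$. What remains is

$$\mathcal G_+'=H\mathcal G_+-3\int(1+y)^{-4/3}y_x\,\tilde\partial p\,dx+O\big((\mu+HB)B^2\big).$$

Insert the second relation of (21). The term $gy/3$ produces an exact $x$-derivative, which integrates to zero. In the term $gL/2$, replacing $(1+y)^{-4/3}$ by $1$ costs $O(|g|AB^2)=O(\mu B^2)$. We are left with

$$\frac{3g}2\int Ly_x=-\frac92\int L_x\,\tilde\partial P=-\frac92\int L_xp_x+O(A^3+HA^2).$$

Since $A^3+HA^2=O(\mu B^2)$, we conclude that

$$\mathcal G_+'=H\mathcal G_+-\frac92\int L_x\,\partial_xp_++O\big((\mu+HB)B^2\big).\tag{22}$$

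**Step 3: combining the two families.** The reflection $(L(\tau,-x),-v(\tau,-x))$ is also a solution. Let $\mathcal G_-$ be the functional $\mathcal G_+$ evaluated on this reflected solution. It satisfies (22) with $p_-$ in place of $p_+$.

We have $\partial_x(p_++p_-)=2v_{xx}$. The continuity equation gives

$$\Big(\int L_x^2\Big)'=-2\int L_xv_{xx}+O(A^3).$$

Therefore $\mathcal G=\mathcal G_++\mathcal G_--\frac92\int L_x^2$ satisfies

$$|\mathcal G'-H\mathcal G|\le C(\mu+HB)B^2.\tag{23}$$

By (5) and Poincaré's inequality, $A\asymp\|\partial_x^2p_+\|_2+\|\partial_x^2p_-\|_2$. Also $\int L_x^2\le g^2B^2$. With the first relation of (21), this shows that $\mathcal G\asymp B^2$ if $\tau_1$ is large and $\delta$ is small.

**Step 4: the bootstrap.** We have $B(\tau_1)=O(\varepsilon)$ and $\mu=k+g^2B$. So (23) and (4) give

$$B(\tau)\le C_2\,\varepsilon a^{1/2}\exp\Big(C\int_{\tau_1}^\tau(H+g^2)B\Big).$$

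Assume that $B\le4C_2\varepsilon a^{1/2}$. Then the integral in the exponent is at most

$$C\varepsilon\Big(a^{1/2}+\int_0^\tau a^{-3/2}d\tau'\Big).$$

This is comparable to the left side of (18). If $c$ is small, the assumption therefore implies $B<\delta$, and it improves to $B\le2C_2\varepsilon a^{1/2}$. So the $H^3$ norm stays bounded, and the solution exists as long as (18) holds. ∎
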